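\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\chr}{char}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}

\title{Reordering FFLV-type monomials in type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makhlin's FFLV-type bases in the irreducible $\mathfrak{so}_{2n+1}$-modules are given by monomials whose short root vectors appear in increasing order. He conjectured that it suffices that no short root vector occur on both sides of a different one, and he asked for a criterion covering all orders. We prove the conjecture for all ranks and highest weights, under a weaker hypothesis stated in terms of carries in binary addition. For Weyl modules in characteristic $2$ we obtain a complete criterion, while in odd characteristic the increasing order is the only one that always works. Finally, we show that in characteristic $0$ the general question is $\mathsf{NP}$-hard and lies outside the polynomial hierarchy unless the hierarchy collapses.
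\end{abstract}

\maketitle

\section*{Introduction}

The FFLV bases, conjectured for type $A$ by Vinberg and constructed for types $A$ and $C$ by Feigin, Fourier and Littelmann (\cite{FFL1}, \cite{FFL2}), are indexed by the integer points of polytopes defined by Dyck paths. A point prescribes how many times each negative root vector is applied to the highest weight vector. It does not have to prescribe anything else: the factors may be applied in any order, and the order may change from point to point.

For type $B$, Makhlin~\cite{M} found a similar set of exponents $\Pi_\la$. His main theorem says that it yields a basis provided that the short root vectors in each monomial stand in increasing order. An example in rank $2$ shows that this hypothesis cannot simply be dropped. In \cite[Remark 1.2]{M} he conjectured, on the strength of computations, that it is enough for no short root vector to occur on both sides of a different one. He also asked whether the families of monomials that give a basis can be recognized by a concise combinatorial criterion.

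Several other monomial bases are known in type $B$. Those of Backhaus and Kus~\cite{BK} allow any order, but use other polytopes and cover only small ranks and certain rectangular weights. Those of Gornitskii~\cite{Go} and of Makedonskyi and Makhlin~\cite{MM} exist for all weights and come with one prescribed order of the factors. The polytopes of~\cite{MM} include Makhlin's, which Fourier~\cite{Fo} has recently identified with string polytopes of Demazure modules. To our knowledge, the conjecture and the question have both remained open.

In this paper we prove the conjecture in a stronger form (Theorem~\ref{main}). For instance, the occurrences of each short root vector may be broken into several runs, interleaved with the others in any way, as long as the lengths of these runs add up without carries in base $2$. The answer to the question depends on the ground field. In characteristic $2$ the absence of carries is necessary and sufficient (Theorem~\ref{modular}). Over $\mathbb C$ there is no criterion that can be checked in polynomial time unless $\mathsf P=\mathsf{NP}$, even when all monomials but one are in the standard order (Theorem~\ref{hard}).

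The argument of~\cite{M} is triangular with respect to a monomial order. This fails for other arrangements of the factors: we will see that reordering can multiply a basis vector by any odd number, up to sign. We show instead that the relevant determinants are always odd. The reason is that the commutator of two short root vectors is \emph{twice} a long one, the fact which also underlies Chevalley's special isogeny between types $B$ and $C$. To exploit it we need a straightening law with integer coefficients, like those of~\cite{FFL3} in types $A$ and $C$. We give a short direct proof of this law, so that the only result of~\cite{M} we rely on is the count of $\Pi_\la$.

\section{Definitions and the main results}\label{defsec}

We mostly keep the notation of~\cite{M}. Let $\mathfrak g=\mathfrak{so}_{2n+1}(\mathbb C)=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$, with positive roots $\beta_i\pm\beta_j$ ($i<j$) and $\beta_i$. Put $\eps_l=\beta_1+\dots+\beta_l$, so that the fundamental weights are $\omega_l=\eps_l$ for $l<n$ and $\omega_n=\frac12\eps_n$. For a dominant integral weight $\la=\sum\la_i\beta_i$ let $L_\la$ be the irreducible module with highest weight vector $v_0$. We set $\la_j=0$ for $j>n$.

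Write $\ol j=2n+1-j$ and let $P$ be the set of \emph{positions} $(i,j)$ with $1\le i<j\le\ol i$, partially ordered componentwise. We identify $(i,j)$ with the root $\beta_i-\beta_j$ if $j\le n$, with $\beta_i+\beta_{\ol j}$ if $n<j<\ol i$, and with $\beta_i$ if $j=\ol i$. Accordingly, the positions $(i,\ol i)$ are \emph{short} and the others are \emph{long}. The short positions are the maximal elements of $P$. Put $w_\alpha=1$ for long and $w_\alpha=\frac12$ for short $\alpha\in P$.

A \emph{triangle} is an element $T\in\bZ_{\ge0}^P$. For $d\subset P$ let $S(T,d)=\sum_{\alpha\in d}w_\alpha T_\alpha$, and call $\grad T=S(T,P)$ the \emph{grading} of $T$. The set $\Pi_\la$ consists of the triangles $T$ such that
\begin{equation}\label{ineq}
S(T,d)\le\la_{i_1}-\la_{j_N}\quad\text{for every chain }d=\{(i_1,j_1)<\dots<(i_N,j_N)\}.
\end{equation}
In~\cite{M} these inequalities are imposed only for \emph{Dyck paths}, the saturated chains that begin at some $(i,i+1)$ and end at a position of the same form or at a short one. The two definitions agree, because any chain extends to a Dyck path with the same right-hand side: start at $(i_1,i_1+1)$, and finish at $(j_N-1,j_N)$ if $j_N\le n$ and at $(\ol{j_N},j_N)$ otherwise. By \cite[Corollary 2.2]{M},
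\begin{equation}\label{count}
|\Pi_\la|=\dim L_\la.
\end{equation}

We normalize the negative root vectors $f_\alpha$ by their action on the vector representation $V$ with basis $e_0,e_1,\dots,e_{2n}$:
\begin{equation}\label{action}
\begin{aligned}
f_{i,j}&:\ e_i\mapsto e_j,\quad e_{\ol j}\mapsto-e_{\ol i}\qquad\text{for long }(i,j),\\
f_{i,\ol i}&:\ e_i\mapsto e_0,\quad e_0\mapsto-2e_{\ol i},
\end{aligned}
\end{equation}
the remaining basis vectors being sent to $0$. These elements are part of a Chevalley basis. We abbreviate $x_i=f_{i,\ol i}$ and $y_{i,j}=f_{i,\ol j}$. For $1\le i<j\le n$ one has
\begin{equation}\label{comrel}
[x_i,x_j]=2y_{i,j},\qquad [x_j,f_{i,j}]=x_i.
\end{equation}

A \emph{monomial} $M$ is a word in the $f_\alpha$, and $\log M$ is the triangle recording the number of occurrences of each $f_\alpha$. A pair $i<j$ is \emph{inverted} in $M$ if some $x_j$ stands to the left of some $x_i$. Monomials without inverted pairs are called \emph{arranged}. Makhlin's theorem \cite[Theorem 1.1]{M} states that the vectors $M_Tv_0$, $T\in\Pi_\la$, form a basis of $L_\la$ whenever $\log M_T=T$ and every $M_T$ is arranged.

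To state our hypothesis, let $\nu$ denote the $2$-adic valuation. For a sequence $a=(a_1,\dots,a_k)$ of nonnegative integers with sum $|a|$ put
\[
\kappa(a)=\nu\left(\frac{|a|!}{a_1!\cdots a_k!}\right),\qquad
\theta(a)=\max_{0\le b\le a,\ b\ne a}\frac{\kappa(a)-\kappa(b)}{|a|-|b|}.
\]
Here $b$ runs over integer sequences, compared componentwise, and $\theta(a)=0$ if $|a|=0$. By Kummer's theorem, $\kappa(a)$ is the number of carries made when $a_1,\dots,a_k$ are added in base $2$. Taking $b=0$ shows that $\theta(a)\ge0$, and $\theta(a)=0$ precisely when there are no carries.

Erase the long root vectors from a monomial $M$ and cut the remaining word into maximal \emph{runs} of equal letters. Let $\theta_i(M)=\theta(a)$, where $a$ lists the lengths of the runs of $x_i$. We call $M$ \emph{admissible} if
\begin{equation}\label{adm}
\theta_i(M)+\theta_j(M)<1\quad\text{for every inverted pair }i<j.
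\end{equation}
Lastly, let $(L_\la)_m$ be the span of all $Mv_0$ with $\grad\log M\le m$.

\begin{theorem}\label{main}
Let $M_T$, $T\in\Pi_\la$, be arbitrary admissible monomials with $\log M_T=T$. Then the vectors $M_Tv_0$ form a basis of $L_\la$. Moreover, for every $m$ those with $\grad T\le m$ form a basis of $(L_\la)_m$.
\end{theorem}

Arranged monomials are admissible, so this contains Makhlin's theorem. The second assertion says that we also obtain bases of the weighted PBW degeneration of \cite[Section 6]{M}. The case where all $\theta_i$ vanish already contains the conjecture.

\begin{cor}\label{conj}
Let $\log M_T=T$ for $T\in\Pi_\la$. If for all $T$ and $i$ the lengths of the runs of $x_i$ in $M_T$ add without carries in base $2$, then the $M_Tv_0$ form a basis of $L_\la$. In particular, they do so if no $M_T$ contains a subexpression $x_i\ldots x_j\ldots x_i$ with $i\ne j$.
\end{cor}

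\begin{remark}\label{sharp}
The inequality in~\eqref{adm} cannot be made weak. For $n=2$ and $\la=2\omega_2$ the monomial $M=x_2x_1x_2$ has $\log M\in\Pi_\la$ and $Mv_0=0$ (this is the example in \cite[Remark 1.2]{M}), while $\theta_1(M)+\theta_2(M)=1$. On the other hand, admissible monomials may have carries: $\theta(2,3)=\frac12$, so $x_2^2x_1^hx_2^3$ is admissible for all $h$.
\end{remark}

We now pass to other fields. Put $f^{(a)}=f^a/a!$. A \emph{divided monomial} is an expression $D=f_{\alpha_1}^{(a_1)}\cdots f_{\alpha_N}^{(a_N)}$, in which roots may repeat. We define $\log D$, and call $D$ arranged or admissible, by looking at the monomial $f_{\alpha_1}^{a_1}\cdots f_{\alpha_N}^{a_N}$. For $T=\log D$ let
\[
\gamma(D)=\frac{\prod_{\alpha\in P}T_\alpha!}{a_1!\cdots a_N!}.
\]
This is a product of multinomial coefficients, one for each root.

The divided monomials span Kostant's integral form $\cU_\bZ$ of $\cU=\cU(\mathfrak n^-)$. We use the following standard facts (\cite[\S\S26--27]{H}). For any linear order on $P$ the products $\prod_\alpha f_\alpha^{(T_\alpha)}$ taken in this order form a $\bZ$-basis of $\cU_\bZ$. The group $L_{\la,\bZ}=\cU_\bZ v_0$ is a lattice in $L_\la$, is the sum of its weight components and is stable under the Chevalley basis. For a field $\Bbbk$, the \emph{Weyl module} is $L_{\la,\Bbbk}=\Bbbk\otimes L_{\la,\bZ}$.

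\begin{theorem}\label{modular}\hfill
\begin{enumerate}[label=(\alph*)]
\item Let $\chr\Bbbk=2$ and let $D_T$, $T\in\Pi_\la$, be divided monomials with $\log D_T=T$. The vectors $D_Tv_0$ form a basis of $L_{\la,\Bbbk}$ if and only if every $\gamma(D_T)$ is odd, that is, if and only if in every $D_T$ the exponents of each root vector add without carries in base $2$.
\item Let $\chr\Bbbk$ be an odd prime and fix a linear order on $P$. The vectors $\prod_\alpha f_\alpha^{(T_\alpha)}v_0$, $T\in\Pi_\la$, form a basis of $L_{\la,\Bbbk}$ for every $\la$ if and only if the short root vectors appear in the order $x_1,\dots,x_n$.
\end{enumerate}
\end{theorem}

Our last result shows that an efficient criterion like the one in (a) should not be expected in any other characteristic. Suppose that $\la_1,\dots,\la_n$ are positive integers, and let $T^\la\in\Pi_\la$ be the triangle with $T^\la_{i,\ol i}=2\la_i$ and zero long entries. Consider the following decision problem, which we call $\textsc{Basis}_\Bbbk$. The input consists of $n$, such a weight $\la$, and one divided monomial $D$ with $\log D=T^\la$, all numbers being written in unary. The question is whether one obtains a basis of $L_{\la,\Bbbk}$ by using $D$ for $T^\la$ and arranged products $\prod_\alpha f_\alpha^{(T_\alpha)}$ for all other $T\in\Pi_\la$. For $\Bbbk=\mathbb C$ this is a special case of Makhlin's question.

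\begin{theorem}\label{hard}
If $\chr\Bbbk=0$, then $\textsc{Basis}_\Bbbk$ is $\mathsf{NP}$-hard and its complement is $\mathsf{C_=P}$-complete. In particular, it does not belong to the polynomial hierarchy unless the hierarchy collapses. If $\chr\Bbbk=p$ is an odd prime, then $\textsc{Basis}_\Bbbk$ is $\mathsf{Mod}_p\mathsf P$-complete.
\end{theorem}

The complexity classes are recalled in Section~\ref{hardsec}. All reductions are polynomial-time many-one reductions.

\section{Straightening over the integers}\label{intsec}

Let $\ll$ be the linear order on $P$ which lists first the long positions lexicographically and then $(1,\ol1),\dots,(n,\ol n)$. Write $f^{(T)}=\prod_\alpha f_\alpha^{(T_\alpha)}$ for the product in this order; it is arranged. For distinct triangles let $U\prec T$ if either $\grad U<\grad T$, or the gradings agree and $U_\alpha<T_\alpha$ at the $\ll$-first position where $U$ and $T$ differ. This linear order is compatible with addition, and every triangle has finitely many predecessors. The aim of this section is the following auxiliary statement.

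\begin{proposition}\label{straight}
The vectors $f^{(T)}v_0$, $T\in\Pi_\la$, form a $\bZ$-basis of $L_{\la,\bZ}$. For any triangle $U$ the expansion of $f^{(U)}v_0$ in this basis involves only $T$ with $\grad T\le\grad U$.
\end{proposition}

We use Vinberg's method of essential monomials (see \cite{FFL4}, \cite{Go}, \cite{MM}). Fix a field $\Bbbk$, and let $E_\la$ be the set of triangles $T$ for which $f^{(T)}v_0\in L_{\la,\Bbbk}$ is not in the span of the $f^{(U)}v_0$ with $U\prec T$. The corresponding vectors form a basis, so $|E_\la|=\dim L_\la$.

Introduce commuting variables $u_\alpha$, put $g=\prod_\alpha\exp(u_\alpha f_\alpha)$ in the order $\ll$, and attach to a functional $\xi$ on $L_{\la,\Bbbk}$ the polynomial
\[
F_\xi=\xi(gv_0)=\sum_T\xi(f^{(T)}v_0)\,u^T.
\]
Then $T\in E_\la$ if and only if $T$ is the $\prec$-least exponent occurring in some $F_\xi$. The next lemma is standard.

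\begin{lemma}\label{semigroup}
$E_\la+E_\mu\subset E_{\la+\mu}$.
\end{lemma}
\begin{proof}
The embedding $L_{\la+\mu}\subset L_\la\otimes L_\mu$ sends $f^{(T)}v_0$ to the sum of the vectors $f^{(T')}v_0\otimes f^{(T'')}v_0$ over $T'+T''=T$. It therefore respects the lattices and induces a map over $\Bbbk$. The pullback of $\xi\otimes\xi'$ along this map has polynomial $F_\xi F_{\xi'}$, and least exponents add under multiplication.
\end{proof}

We need two supplies of elements of the sets $E_\la$. For $I\subset\{1,\dots,n\}$ let $\chi_I$ be the triangle with entries $1$ at the positions $(i,\ol i)$, $i\in I$, and $0$ elsewhere. For $A\subset P$ let $\tau_A$ have entries $1/w_\alpha$ at $\alpha\in A$ and $0$ elsewhere.

\begin{lemma}\label{spin}
$\chi_I\in E_{\omega_n}$ for every $I$.
\end{lemma}
\begin{proof}
The weights of $L_{\omega_n}$ are $\frac12\sum\pm\beta_i$. Let $x_i^+$ be the Chevalley vector of the root $\beta_i$. If the weight of $v$ has $i$th coordinate $\frac12$, then $x_i^+v=0$ and so $x_i^+x_iv=\pm v$. Hence $f^{(\chi_I)}v_0\ne0$ in $L_{\omega_n,\Bbbk}$.

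It remains to see that any other triangle $U$ with $\sum U_\alpha\alpha=\sum_{i\in I}\beta_i$ satisfies $U\succ\chi_I$. The coordinates of a root $\alpha$ sum to at most $2w_\alpha$, so $\grad U\ge|I|/2=\grad\chi_I$. Since $U$ must have a nonzero long entry, the claim follows.
\end{proof}

\begin{lemma}\label{minor}
If $A\subset P$ is an antichain and $i\le l<j$ for all $(i,j)\in A$, then $\tau_A\in E_{\eps_l}$.
\end{lemma}
\begin{proof}
Give $u_\alpha$ degree $w_\alpha$ and write $t_i=u_{i,\ol i}$. For $i\le n$, formulas~\eqref{action} give
\[
\exp(t_1x_1)\cdots\exp(t_nx_n)e_i=e_i+t_ie_0-t_i^2e_{\ol i}-2\sum_{k<i}t_kt_ie_{\ol k}.
\]
Hence for $1\le j\le2n$ the coefficient of $e_j$ in $ge_i$ is $\delta_{i,j}+b_{i,j}$ plus terms of degree greater than $1$, where
\[
b_{i,j}=\begin{cases}
0&\text{if }j\le i,\\
u_{i,j}&\text{if }i<j<\ol i,\\
-t_i^2&\text{if }j=\ol i,\\
-u_{\ol j,\ol i}-2t_{\ol j}t_i&\text{if }j>\ol i.
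\end{cases}
\]

Write $A=\{(i_1,j_1),\dots,(i_r,j_r)\}$ with $i_1<\dots<i_r\le l<j_r<\dots<j_1$. Realize $L_{\eps_l}$ in $\wedge^lV$ with $v_0=e_1\wedge\dots\wedge e_l$. Let $\xi$ be the coordinate at the wedge product obtained from $v_0$ by replacing each $e_{i_s}$ with $e_{j_s}$. The matrix of $g$ on $V$ has entries in $\bZ[u]$, so $\xi$ is integral on $L_{\eps_l,\bZ}$ and defines a functional over $\Bbbk$. The polynomial $F_\xi$ is an $l\times l$ minor of $g$. It has no terms of degree less than $r$, and its part of degree $r$ is $\det(b_{i_s,j_{s'}})_{s,s'=1}^r$.

The diagonal term of this determinant is $\pm u^{\tau_A}$. Consider the term of a permutation $\pi\ne1$, and let $s$ be least with $\pi(s)\ne s$. Then $i_s<j_{\pi(s)}<j_s\le\ol{i_s}$. Thus $\alpha=(i_s,j_{\pi(s)})$ is a long position, and $\alpha\ll(i_{s'},j_{s'})$ for all $s'\ge s$. Divide both terms by their common monomial factor $\prod_{s'<s}b_{i_{s'},j_{s'}}$. What remains of the term of $\pi$ is divisible by $u_\alpha$, whereas what remains of the diagonal term involves only variables that come after $u_\alpha$. So every exponent in the term of $\pi$ is $\succ\tau_A$, and $\tau_A$ is the least exponent of $F_\xi$.
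\end{proof}

\begin{proof}[Proof of Proposition~\ref{straight}]
We first show that $E_\la=\Pi_\la$ for every field $\Bbbk$. Every $\la$ equals $\mu$ or $\mu+\omega_n$ for a dominant $\mu$ with integer coordinates.

\emph{Step 1. If $T\in\Pi_\mu$ has even short entries, then $T\in E_\mu$.} This is the usual splitting off of an antichain, cf.\ \cite{FFL2} and \cite[Lemma 5.1]{M}. We induct on $\mu_1$, the case $\mu=0$ being clear. Let $l$ be largest with $\mu_l=\mu_1$. By~\eqref{ineq}, every $(i,j)$ in the support of $T$ has $j>l$. Let $A$ consist of those minimal elements $(i,j)$ of the support for which $i\le l$. Then $T'=T-\tau_A$ is a triangle with even short entries. By Lemmas~\ref{semigroup} and~\ref{minor} and the induction hypothesis, it suffices to show that $T'\in\Pi_{\mu-\eps_l}$.

Removing elements from a chain does not increase the right-hand side of~\eqref{ineq}, so we need only consider chains $d$ in the support of $T$. If $i_1>l$, the right-hand side is the same for $\mu$ and $\mu-\eps_l$. If $i_1\le l$, it drops by $1$. In that case either $(i_1,j_1)\in A$, and the left-hand side drops by $1$ as well, or the support contains a position $(i_0,j_0)<(i_1,j_1)$. Then $\mu_{i_0}=\mu_{i_1}$, and adjoining $(i_0,j_0)$ to $d$ shows that already $S(T,d)\le\mu_{i_1}-\mu_{j_N}-1$.

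\emph{Step 2. $E_{\mu+\omega_n}=\Pi_{\mu+\omega_n}$.} Write $T\in\Pi_{\mu+\omega_n}$ as $T'+\chi_I$, where $T'$ has even short entries. For any chain $d$ the number $S(T',d)$ is an integer not exceeding $\mu_{i_1}-\mu_{j_N}+\frac12$. Hence $T'\in\Pi_\mu$, and $T\in E_{\mu+\omega_n}$ by Step 1 and Lemmas~\ref{semigroup} and~\ref{spin}. Equality follows from~\eqref{count}.

\emph{Step 3. $E_\mu=\Pi_\mu$.} Here we prove the opposite inclusion. If $T\in E_\mu$, then
\[
T+\chi_{\{1,\dots,n\}}\in E_{\mu+\omega_n}=\Pi_{\mu+\omega_n}.
\]
Compare~\eqref{ineq} for this triangle and $\mu+\omega_n$ with~\eqref{ineq} for $T$ and $\mu$. For a Dyck path ending at a long position the two inequalities are identical. For one ending at a short position they differ by $\frac12$ on each side. So $T\in\Pi_\mu$, and~\eqref{count} again gives equality.

Thus the vectors $f^{(T)}v_0$, $T\in\Pi_\la$, form a basis of $L_{\la,\bZ}$ modulo every prime, and hence a $\bZ$-basis. For $\Bbbk=\mathbb Q$ the equality $E_\la=\Pi_\la$ shows that the expansion of $f^{(U)}v_0$ involves only $T\preceq U$.
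\end{proof}

\section{Changing the order}\label{ordersec}

We now compare an arbitrary divided monomial with the ordered ones inside $\cU_\bZ$.

\begin{lemma}\label{reorder}
Let $D$ be a divided monomial with $\log D=T$, and write $D=\sum_U\rho_Uf^{(U)}$ with $\rho_U\in\bZ$. Then $\rho_U=0$ when $\grad U>\grad T$, and $\rho_T=\gamma(D)$. For $U\ne T$ with $\grad U=\grad T$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\rho_U$ is even.
\item If $D$ is arranged, then $\rho_U=0$.
\item If $D$ is admissible, then $\nu(\rho_U)>\nu(\rho_T)$, where $\nu(0)=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cU_m$ be the span of the monomials of grading at most $m$. A commutator $[f_\alpha,f_{\alpha'}]$ lies in $\cU_1$, while $w_\alpha+w_{\alpha'}\ge1$ with equality only if both roots are short. So, by the PBW theorem, the $f^{(U)}$ with $\grad U\le m$ form a basis of $\cU_m$. This gives the first claim. In the associated graded algebra $\Phi$ the long root vectors are central and $[x_i,x_j]=2y_{i,j}$, as in \cite[Section 6]{M}. The remaining claims concern only the image of $D$ in $\Phi$, which has the form
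\[
\gamma'\prod_{\alpha\text{ long}}f_\alpha^{(T_\alpha)}\cdot x_{i_1}^{(a_1)}\cdots x_{i_N}^{(a_N)}.
\]
Here $\gamma'$ is the product of the multinomial coefficients that the long roots contribute to $\gamma(D)$.

For $i<j$ and formal variables $s,t$ we have the Heisenberg relation
\begin{equation}\label{heis}
\exp(tx_j)\exp(sx_i)=\exp(-2st\,y_{i,j})\exp(sx_i)\exp(tx_j).
\end{equation}
Applying it repeatedly in $\Phi[[s_1,\dots,s_N]]$, we get
\[
\exp(s_1x_{i_1})\cdots\exp(s_Nx_{i_N})=\prod_{i<j}\exp(-2B_{i,j}y_{i,j})\cdot\exp(A_1x_1)\cdots\exp(A_nx_n),
\]
where
\[
A_i=\sum_{q:\ i_q=i}s_q,\qquad B_{i,j}=\sum_{q<r:\ i_q=j,\ i_r=i}s_qs_r.
\]
Note that $B_{i,j}=0$ unless the pair $i<j$ is inverted. Extracting the coefficient of $s^a=s_1^{a_1}\cdots s_N^{a_N}$ yields
\[
x_{i_1}^{(a_1)}\cdots x_{i_N}^{(a_N)}=\sum_J(-2)^{|J|}\gamma_J\prod_{i<j}y_{i,j}^{(J_{i,j})}\cdot x_1^{(m_1-d_1)}\cdots x_n^{(m_n-d_n)}.
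\]
Here $m_i=T_{i,\ol i}$, and $J=(J_{i,j})$ is a collection of nonnegative integers supported on the inverted pairs, with sum $|J|$. The number $d_i$ is the sum of the entries of $J$ over the pairs containing $i$. The sum runs over those $J$ with $d_i\le m_i$ for all $i$, and $\gamma_J$ is the coefficient of $s^a$ in
\begin{equation}\label{gammaJ}
\prod_{i<j}B_{i,j}^{J_{i,j}}\prod_iA_i^{m_i-d_i}.
\end{equation}

Distinct $J$ contribute to distinct triangles $U$, with $J=0$ corresponding to $T$, and
\[
\rho_U=(-2)^{|J|}\gamma'\gamma_J\prod_{i<j}\binom{T_{i,\ol j}+J_{i,j}}{J_{i,j}}.
\]
Since $\gamma'\gamma_0=\gamma(D)$, this proves everything except (c).

For (c) we may merge adjacent divided powers of the same $x_i$, because this only rescales the image of $D$ in $\Phi$. The subsequence $a^i=(a_q)_{i_q=i}$ is then the list of run lengths of $x_i$; put $\theta_i=\theta(a^i)$. We have $\nu(\gamma_0)=\sum_i\kappa(a^i)$. Expanding the first product in~\eqref{gammaJ} into monomials writes $\gamma_J$ as a sum of products of $n$ multinomial coefficients. In each product the $i$th coefficient belongs to a sequence $b^i$ with $0\le b^i\le a^i$ and $|b^i|=m_i-d_i$. By the definition of $\theta$, we have $\kappa(b^i)\ge\kappa(a^i)-\theta_id_i$. Consequently
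\[
\nu(\rho_U)-\nu(\rho_T)\ge|J|-\sum_i\theta_id_i=\sum_{i<j}J_{i,j}(1-\theta_i-\theta_j),
\]
which is positive for $J\ne0$ by~\eqref{adm}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{modular}(a)]
Let $D_T$, $T\in\Pi_\la$, be divided monomials with $\log D_T=T$. Ordinary monomials are included as the case where all exponents equal $1$. By Proposition~\ref{straight},
\[
D_Tv_0=\sum_{T'\in\Pi_\la}C_{T,T'}f^{(T')}v_0
\]
for an integer matrix $C$. To compute a row of $C$, expand $D_T$ as in Lemma~\ref{reorder} and apply Proposition~\ref{straight} to each $f^{(U)}v_0$. We find that $C_{T,T'}=0$ when $\grad T'>\grad T$, so $C$ is block triangular with one diagonal block for each value of the grading. Moreover, if $\grad T'=\grad T$, then $C_{T,T'}-\gamma(D_T)\delta_{T,T'}$ is an \emph{integer} combination of the $\rho_U$ with $U\ne T$ and $\grad U=\grad T$.

Suppose that all $D_T$ are admissible, and divide row $T$ by $\gamma(D_T)$. By Lemma~\ref{reorder}(c), each diagonal block now differs from the identity matrix by a matrix whose entries have positive $2$-adic valuation. Its determinant therefore has valuation $0$ and is nonzero. Since the $f^{(T)}v_0$ with $T\in\Pi_\la$ and $\grad T\le m$ form a basis of $(L_\la)_m$, Theorem~\ref{main} follows.

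For arbitrary $D_T$, Lemma~\ref{reorder}(a) gives $\det C\equiv\prod_T\gamma(D_T)\pmod2$. This is Theorem~\ref{modular}(a).
\end{proof}

\section{Odd characteristic}\label{oddsec}

We begin with a property of the spin module. For weight reasons $x_j^2$ acts on $L_{\omega_n}$ by zero. Taking the commutator with $f_{i,j}$ and using~\eqref{comrel}, we obtain
\begin{equation}\label{anti}
x_ix_j=-x_jx_i=y_{i,j}\quad\text{on }L_{\omega_n}\qquad(i<j).
\end{equation}

\begin{lemma}\label{odd}
Let $1\le i<j\le n$, $m\ge0$ and $\la=\omega_i+m\omega_n$. Then in $L_\la$
\[
y_{i,j}x_j^{(m)}x_i^{(m)}v_0=(-1)^m(2m+1)\,y_{i,j}x_i^{(m)}x_j^{(m)}v_0.
\]
\end{lemma}
\begin{proof}
Write $y=y_{i,j}$ and $G(u)=\exp(uy)\exp(sx_i)\exp(tx_j)$. Embed $L_\la$ into $\wedge^iV\otimes L_{\omega_n}^{\otimes m}$. The operator $G(u)$ fixes $e_1,\dots,e_{i-1}$ and sends $e_i$ to $e_i+se_0-s^2e_{\ol i}+ue_{\ol j}$. By~\eqref{anti} it sends the highest weight vector $v'$ of $L_{\omega_n}$ to
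\[
v'+sx_iv'+tx_jv'+(u+st)yv'.
\]
In each of the $m+1$ tensor factors the $j$th coordinate of the weight drops by at most $1$. In the component of $G(u)v_0$ of weight $\la-(m+1)(\beta_i+\beta_j)$, the first factor must therefore contribute the term $ue_{\ol j}$, and then each of the others must contribute $(u+st)yv'$. So this component equals $u(u+st)^mv^*$ for a fixed vector $v^*$. The coefficient of $us^mt^m$ gives $yx_i^{(m)}x_j^{(m)}v_0=v^*$.

As $y$ commutes with $x_i$ and $x_j$ in $\mathfrak n^-$, relation~\eqref{heis} also holds over $\cU$, and $\exp(uy)\exp(tx_j)\exp(sx_i)=G(u-2st)$. It remains to note that the coefficient of $us^mt^m$ in $(u-2st)(u-st)^m$ is $(-1)^m(2m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modular}(b)]
If the short root vectors appear in increasing order, then all our products are arranged and have $\gamma=1$. By Lemma~\ref{reorder}(b) the diagonal blocks of the matrix $C$ from Section~\ref{ordersec} are identity matrices, and we have a basis over every field.

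Otherwise some $x_j$ precedes $x_i$ with $i<j$. Let $\chr\Bbbk=2m+1$ and $\la=\omega_i+m\omega_n$. The triangle $T=\tau_{\{(i,\ol j)\}}+m\chi_{\{i,j\}}$ lies in $E_\la=\Pi_\la$ by Lemmas~\ref{semigroup}--\ref{minor}. The corresponding vector is $y_{i,j}x_j^{(m)}x_i^{(m)}v_0$, and it vanishes in $L_{\la,\Bbbk}$ by Lemma~\ref{odd}.
\end{proof}

\section{Complexity of the general question}\label{hardsec}

Throughout this section $\la_1,\dots,\la_n$ are positive integers and $D$ is a divided monomial with $\log D=T^\la$. The vector $Dv_0$ has the lowest weight $-\la$, so it is a multiple of $f^{(T^\la)}v_0$. We compute the multiple by means of Green's ansatz for parafermions~\cite{Gr}, with a number of components that depends on $i$.

Consider the algebra with generators $\zeta_{i,c}$, where $1\le i\le n$ and $1\le c\le2\la_i$. We call $c$ the \emph{color}. Generators of the same color anticommute and square to zero, and generators of different colors commute. Let $\Xi_i=\prod_c\zeta_{i,c}$. The formal substitution $x_i\mapsto\sum_c\zeta_{i,c}$ turns $x_i^{(a)}$ into $\sum_{|I|=a}\zeta_{i,I}$, where $\zeta_{i,I}=\prod_{c\in I}\zeta_{i,c}$. Hence it turns $D$ into $Z(D)\,\Xi_1\cdots\Xi_n$ for an integer $Z(D)$. This integer is a signed count of the ways to distribute the colors of each $x_i$ among its divided powers in $D$.

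\begin{lemma}\label{green}
$Dv_0=Z(D)f^{(T^\la)}v_0$. Hence the answer to $\textsc{Basis}_\Bbbk$ is positive if and only if $Z(D)\ne0$ in $\Bbbk$.
\end{lemma}
\begin{proof}
Since $Z(f^{(T^\la)})=1$, it is enough to find a vector $v^*$ such that $Mv_0=Z(M)v^*$ for all ordinary monomials $M$ with $\log M=T^\la$. Here $Z(M)$ is a sum over the ways to color the occurrences of each $x_i$ bijectively with $1,\dots,2\la_i$. A coloring contributes the product of the signs of its monochromatic subwords, viewed as permutations.

Let $l_r$ be the number of $i$ with $\la_i\ge r$, and embed $L_\la$ into $\bigotimes_{r=1}^{\la_1}L_{\eps_{l_r}}$. Then $Mv_0$ is a sum over the ways to split $M$ into subwords $M_r$, one for each factor. As $-\la$ is the lowest weight of the tensor product, a term can be nonzero only if each factor reaches its own lowest weight. This means that $M_r$ contains each of $x_1,\dots,x_{l_r}$ twice and nothing else.

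Fix $r$ and let $l=l_r$. The elements $x_1,\dots,x_l$ lie in the subalgebra $\mathfrak{so}_{2l+1}$ whose roots involve only $\beta_1,\dots,\beta_l$. Under this subalgebra the highest weight vector of $L_{\eps_l}$ generates the irreducible module whose highest weight is twice that of the spin module. We may thus replace this vector by $v'\otimes v'$, where $v'$ is the highest weight vector of the spin module of $\mathfrak{so}_{2l+1}$. Now $M_r$ splits into two subwords, which we color $2r-1$ and $2r$. In a nonzero term each of them is a permutation of $x_1\cdots x_l$, and by~\eqref{anti} it acts on $v'$ as its sign times $x_1\cdots x_l$. The splittings that remain are exactly the colorings above, with the required signs.
\end{proof}

The next lemma is the core of the reduction. By a \emph{pair} of colors we mean a set $\{2r-1,2r\}$.

\begin{lemma}\label{gadget}
Let $q\ge1$, let $K_1,\dots,K_R\subset\{1,\dots,4q\}$ be unions of pairs, and let $h_1,\dots,h_R\in\{0,\dots,2q\}$. In time polynomial in $q$ and $R$ one can construct $n$, $\la$ and $D$ with $\log D=T^\la$ such that
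\[
Z(D)=\pm2^R\sum_{\substack{I\subset\{1,\dots,4q\}\\|I|=q}}\ \prod_{r=1}^R\bigl(2|I\cap K_r|-h_r\bigr).
\]
\end{lemma}
\begin{proof}
We build $D$ from abstract letters, each having an even \emph{size}, which is its number of colors. At the end we name the letters $x_1,\dots,x_n$ in order of non-increasing size and let $2\la_i$ be the size of $x_i$. The choice of names affects only the sign of $Z(D)$.

Take a letter $z$ of size $4q$ and start with the word $X=z^{(q)}$. We will modify $X$ so that its image under the substitution always has the form
\[
\sum_{|I|=q}Q(I)\,\zeta_{z,I}\,\Xi,
\]
where $\Xi$ is the product of the $\Xi_x$ over all letters $x\ne z$ in the order of their introduction. Initially $Q=1$ and $\Xi=1$. Let $\eta_c$ be $1$ or $-1$ according as $\Xi$ contains an even or an odd number of generators of color $c$. We use two operations, each introducing a new letter $x$ of some even size $m$.

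\begin{enumerate}[label=(\roman*)]
\item Replace $X$ by $Xx^{(m)}$. This preserves $Q$ and reverses the signs $\eta_1,\dots,\eta_m$.
\item For $m\ge4q$, replace $X$ by $xXx^{(m-1)}$. If the first $x$ receives color $c$, the last factor receives all the other colors. Moving $\zeta_{x,c}$ to the right past $\zeta_{z,I}\Xi$ produces the sign $\eta_c$ if $c\notin I$ and $-\eta_c$ if $c\in I$. So $Q(I)$ is multiplied by
\begin{equation}\label{factor}
\sum_{c=1}^m\eta_c-2\sum_{c\in I}\eta_c.
\end{equation}
\end{enumerate}

The signs $\eta_c$ are always constant on pairs. Applying (i) as needed with sizes $m,m-2,\dots,2$, we can give $\eta_1,\dots,\eta_m$ any values that are constant on pairs. To treat $(K_r,h_r)$, prescribe $\eta_c=-1$ on $K_r$ and $\eta_c=1$ on the rest of $\{1,\dots,4q\}$. These signs have an even sum of absolute value at most $4q$, and each further pair can contribute $2$ or $-2$. So we can choose an even $m$ with $4q\le m\le10q$ and the remaining signs so that $\sum_{c\le m}\eta_c=2q-2h_r$. Now apply (ii). The factor~\eqref{factor} equals
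\[
2q-2h_r-2\bigl(q-2|I\cap K_r|\bigr)=2\bigl(2|I\cap K_r|-h_r\bigr).
\]

After doing this for $r=1,\dots,R$, put $D=z^{(3q)}X$. Its image is $\sum_IQ(I)\,\Xi_z\Xi$, as required. We have used at most $1+R(5q+1)$ letters, each of size at most $10q$.
\end{proof}

For a Boolean circuit $\mathcal C$ let $\#\mathcal C$ be the number of inputs it accepts, and let $\gap\mathcal C$ be this number minus the number of inputs it rejects. Recall that $\mathsf{C_=P}$ consists of the problems asking whether a difference of two $\#\mathsf P$ functions is zero, and $\mathsf{Mod}_p\mathsf P$ of those asking whether such a difference is nonzero modulo $p$. The problem ``$\gap\mathcal C=0$'' is complete for the first class and ``$\#\mathcal C\not\equiv0\bmod p$'' is complete for the second (see \cite{FFK}, \cite{BG}).

\begin{proposition}\label{circuit}
Fix a field $\Bbbk$ with $\chr\Bbbk\ne2$. From a circuit $\mathcal C$ one can construct in polynomial time an input of $\textsc{Basis}_\Bbbk$ such that $Z(D)=\sigma\gap\mathcal C$ in $\Bbbk$ for some $\sigma\in\Bbbk^\times$.
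\end{proposition}
\begin{proof}
We may assume that $\mathcal C$ consists of NOT gates and binary AND gates. Introduce a Boolean variable for each input bit and four variables $z_{00},z_{01},z_{10},z_{11}$ for each AND gate. Every wire then carries a literal: a NOT gate negates its literal, and an AND gate outputs its variable $z_{11}$. We call the following sets of literals \emph{constraints}: the set $\{z,\neg z\}$ for each variable $z$, and the sets
\[
\{\neg u,z_{10},z_{11}\},\qquad\{\neg v,z_{01},z_{11}\},\qquad\{z_{00},z_{01},z_{10},z_{11}\}
\]
for each AND gate with incoming literals $u,v$. Call an assignment of the variables \emph{correct} if every constraint contains exactly one true literal. This says that at each gate the only true variable is the one indexed by the values of $u$ and $v$. So every input of $\mathcal C$ extends to a unique correct assignment, in which the output literal takes the value computed by $\mathcal C$.

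Let $q$ be the number of variables. Match the $2q$ literals with the $2q$ pairs in $\{1,\dots,4q\}$, and regard sets of literals as unions of pairs. Apply Lemma~\ref{gadget} to the following list. For each constraint $K$ and each $k\in\{0,\dots,q\}$ with $k\ne1$ in $\Bbbk$, take $(K,2k)$. Add one last item $(K_{\mathrm{out}},1)$, where $K_{\mathrm{out}}$ is the pair of the output literal.

The term of a set $I$ vanishes in $\Bbbk$ unless $|I\cap K|=1$ in $\Bbbk$ for every constraint $K$. Suppose that this holds. Then $I$ meets each of the $q$ disjoint sets $\{z,\neg z\}$, and since $|I|=q$ it meets each in exactly one color. Thus $I$ defines an assignment, in which $|I\cap K|$ is the number of true literals of $K$. As $\chr\Bbbk\ne2$, none of $0,2,3$ equals $1$ in $\Bbbk$. So each constraint with three literals has exactly one true literal. In particular $z_{10}$ and $z_{11}$ are never both true, and the same conclusion follows for the constraints with four literals. The assignment is therefore correct.

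Conversely, each correct assignment arises from $2^q$ sets $I$. For all these sets the factors coming from constraints are the same nonzero elements $2-2k$ of $\Bbbk$. The last factor $2|I\cap K_{\mathrm{out}}|-1$ equals $1$ if $\mathcal C$ accepts and $-1$ if it rejects. Summing over $I$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
The number $Z(D)$ is a signed count of objects of polynomial size whose signs are computable in polynomial time. It is thus a difference of two $\#\mathsf P$ functions, and Lemma~\ref{green} gives membership in the stated classes.

Let $\chr\Bbbk=0$. Proposition~\ref{circuit} shows that the complement of $\textsc{Basis}_\Bbbk$ is $\mathsf{C_=P}$-hard. If $z$ is a new input bit, then $\gap(z\vee\mathcal C)=2\,\#\mathcal C$, so the proposition also reduces satisfiability to $\textsc{Basis}_\Bbbk$. In odd characteristic $p$ the same circuit $z\vee\mathcal C$ gives $\mathsf{Mod}_p\mathsf P$-hardness.

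Finally, $\mathsf{PH}\subset\mathsf P^{\#\mathsf P}$ by Toda's theorem~\cite{T}. Also $\mathsf P^{\#\mathsf P}\subset\mathsf{NP}^{\mathsf{C_=P}}$, because the answers to counting queries can be guessed and then verified. Hence the polynomial hierarchy collapses if it contains a $\mathsf{C_=P}$-complete problem.
\end{proof}

\begin{remark}
The use of $\mathsf{C_=P}$-completeness to rule out combinatorial descriptions in representation theory follows Ikenmeyer, Pak and Panova~\cite{IPP}, who applied it to characters of symmetric groups. See also~\cite{BDI} for hardness results on evaluating highest weight vectors. Note that the size of our input is governed by the one exceptional monomial, not by $\dim L_\la$.
\end{remark}

\begin{remark}
The rank is unbounded in Theorem~\ref{hard}, but arithmetic difficulties appear already for $n=2$. Let $\la=m\omega_2$ and $0\le a,h\le m$. Computing in $L_{\omega_2}^{\otimes m}$ with~\eqref{anti} gives
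\[
x_2^{(a)}x_1^{(h)}x_2^{(m-a)}v_0=\left(\sum_k(-1)^k\binom hk\binom{m-h}{a-k}\right)x_1^{(h)}x_2^{(m)}v_0,
\]
and $x_1^{(h)}x_2^{(m)}v_0$ belongs to the basis of Proposition~\ref{straight}. The coefficient is a binary Krawtchouk polynomial. A complete criterion in rank $2$ would thus have to describe the integer zeros of these polynomials, a classical Diophantine problem (see~\cite{KL}). The case $m=h=2$, $a=1$ shows that admissibility is not necessary for obtaining a basis over $\mathbb C$.
\end{remark}

\begin{thebibliography}{FFL4}

\bibitem[BK]{BK} T. Backhaus, D. Kus, \emph{The PBW filtration and convex polytopes in type B}, J. Pure Appl. Algebra 223 (2019), 245--276.

\bibitem[BG]{BG} R. Beigel, J. Gill, \emph{Counting classes: thresholds, parity, mods, and fewness}, Theoret. Comput. Sci. 103 (1992), 3--23.

\bibitem[BDI]{BDI} M. Bl\"aser, J. D\"orfler, C. Ikenmeyer, \emph{On the complexity of evaluating highest weight vectors}, arXiv:2002.11594.

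\bibitem[FFL1]{FFL1} E. Feigin, G. Fourier, P. Littelmann, \emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups 16 (2011), 71--89.

\bibitem[FFL2]{FFL2} E. Feigin, G. Fourier, P. Littelmann, \emph{PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. 2011, no. 24, 5760--5784.

\bibitem[FFL3]{FFL3} E. Feigin, G. Fourier, P. Littelmann, \emph{PBW-filtration over $\mathbb Z$ and compatible bases for $V_{\mathbb Z}(\lambda)$ in type $A_n$ and $C_n$}, arXiv:1204.1854.

\bibitem[FFL4]{FFL4} E. Feigin, G. Fourier, P. Littelmann, \emph{Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat degenerations}, Transform. Groups 22 (2017), 321--352.

\bibitem[FFK]{FFK} S. Fenner, L. Fortnow, S. Kurtz, \emph{Gap-definable counting classes}, J. Comput. System Sci. 48 (1994), 116--148.

\bibitem[Fo]{Fo} G. Fourier, \emph{Makhlin polytopes are Demazure string polytopes}, arXiv:2608.23431.

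\bibitem[Go]{Go} A. A. Gornitskii, \emph{Essential signatures and monomial bases for $B_n$ and $D_n$}, J. Lie Theory 29 (2019), 277--302.

\bibitem[Gr]{Gr} H. S. Green, \emph{A generalized method of field quantization}, Phys. Rev. 90 (1953), 270--273.

\bibitem[H]{H} J. E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

\bibitem[IPP]{IPP} C. Ikenmeyer, I. Pak, G. Panova, \emph{Positivity of the symmetric group characters is as hard as the polynomial time hierarchy}, Int. Math. Res. Not. 2024, no. 10, 8442--8458.

\bibitem[KL]{KL} I. Krasikov, S. Litsyn, \emph{On integral zeros of Krawtchouk polynomials}, J. Combin. Theory Ser. A 74 (1996), 71--99.

\bibitem[MM]{MM} I. Makedonskyi, I. Makhlin, \emph{Poset polytopes and pipe dreams: types C and B}, Comb. Theory 5 (2025), no. 4, \#16.

\bibitem[M]{M} I. Makhlin, \emph{FFLV-type monomial bases for type $B$}, Algebr. Comb. 2 (2019), 305--322; arXiv:1610.07984.

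\bibitem[T]{T} S. Toda, \emph{PP is as hard as the polynomial-time hierarchy}, SIAM J. Comput. 20 (1991), 865--877.

\end{thebibliography}

\end{document}
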